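\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\stat}[2]{\medskip\textsc{#1}.--- \textit{#2}\medskip}
\newcommand{\head}[1]{\medskip\textbf{\textit{#1}}.}

\begin{document}

\title{A power bound in Helson's theorem\\ for Walsh and trigonometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Steinhaus conjectured, and Helson proved in 1954, that \textit{a trigonometric series whose partial sums are all positive has coefficients tending to zero} \cite{hel}. (Positive will always mean $\ge0$.) Katznelson showed that such a series need not come from an integrable function \cite{kat}, and Kahane carried both results over to Walsh series \cite{kah}.

The hypothesis survives when all frequencies are multiplied by a power of $2$, so it gives no uniform decay of the coefficients $c_n$ in terms of $n$. We show that, in both systems, it gives power decay once the coefficients are rearranged by size. We also find the exact rate for the largest coefficients of the dyadic blocks, and we rule out the two natural guesses for the best exponent in general.

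\stat{Theorem I}{There are absolute constants $p<\infty$ and $C$ such that every Walsh series and every trigonometric series with positive partial sums satisfies
$$\Big(\sum_n|c_n|^p\Big)^{1/p}\le C\,c_0 .$$}

\stat{Theorem II}{Put $\beta_k=\max\{|c_n|:2^k\le|n|<2^{k+1}\}$, and let $\beta_1^*\ge\beta_2^*\ge\cdots$ be the decreasing rearrangement of $(\beta_k)$. In each of the two systems, a) every series with positive partial sums satisfies $\beta_j^*\le12\,c_0\,j^{-1/3}$; b) some series with positive partial sums satisfies $\limsup j^{1/3}\beta_j^*>0$. Thus $\sum\beta_k^p$ converges for all these series if and only if $p>3$.}

Let $\alpha=0.30844\ldots$ be the Littlewood--Salem--Izumi constant, the root in $(0,1)$ of $\int_0^{3\pi/2}t^{-\alpha}\cos t\,dt=0$.

\stat{Theorem III}{a) There are $p>3$ and a Walsh series with positive partial sums such that $\sum|c_n|^p=\infty$. b) There are $p>1/\alpha=3.242\ldots$ and a trigonometric series with positive partial sums such that $\sum|c_n|^p=\infty$.}

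Helson needs only that the partial sums be bounded in $L^1$, and his theorem has been made quantitative by Pigno and Smith and by Fournier (see \cite{ohr} for references). That weaker hypothesis cannot give Theorem I, since $\sum_{n\ge2}\cos nx/\log n$ satisfies it \cite[V.1]{zyg}. Ohrysko \cite{ohr} has recently shown that it even allows a probability measure whose convolution powers are all singular. By Theorem I, positivity forces one fixed convolution power to have an absolutely convergent Fourier series. This was known for particular singular examples, such as Katznelson's (Andersson; see \cite{ohr}).

Under positivity, Belov \cite{bel92} proved that the $N$th partial sum of a trigonometric series is at most $4c_0N^{1-\alpha}$, and that this order is sharp. For cosine series with positive decreasing coefficients it follows that $(c_n)\in\ell^p$ for every $p>1/\alpha$. Theorem III shows that this range is wrong for general coefficients. The coefficients are also the subject of \cite{bel87,bel89}, which I have not been able to consult. I know of no earlier power bound for general coefficients in either system.

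\medskip

We treat the two systems together. The group $G$ is the circle $\T$ or the dyadic group $\D$, written additively, with normalized Haar measure $dx$. Its characters $e_n$ are the $e^{inx}$ ($n\in\Z$) or the Walsh functions $w_n$ ($n\ge0$) in Paley's order, with $w_{2^k}=r_{k+1}$. Define $\oplus$ and $\ominus$ by $e_ne_m=e_{n\oplus m}$ and $e_n\bar e_m=e_{n\ominus m}$. In both cases
$$\big||n|-|m|\big|\le|n\oplus m|\le|n|+|m|,\qquad |n-m|\le|n\ominus m|.$$
The degree of a polynomial is the largest $|n|$ in its spectrum. Put $B_k=\{n:2^k\le|n|<2^{k+1}\}$. A dyadic interval of length $2^k$ is a set of frequencies $[j2^k,(j+1)2^k)$. Two of its points satisfy $|n\ominus n'|<2^k$, and
$$n\ominus n'\in B_k\ \Longrightarrow\ \lfloor n/2^k\rfloor-\lfloor n'/2^k\rfloor\in\{\pm1,\pm2\}.\leqno(1)$$

Suppose that the sums $S_N=\sum_{|n|\le N}c_ne_n$ are positive. They converge weakly to a positive measure $\mu$ of mass $c_0$ with $\widehat\mu(n)=c_n$, and $\int FS_N\,dx=\int F\,d\mu$ for every polynomial $F$ of degree at most $N$. A \textit{weight} for $\mu$ is a polynomial $P\ge0$ with $\int P\,d\mu=1$. Given a weight, we write $\nu=P\mu$ and
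$$\beta_k(P)=\max\{|\widehat\nu(n)|:n\in B_k,\ |n|\ge8\deg P\},$$
with value $0$ if there is no such $n$. Two lemmas will control these numbers uniformly in $P$.

\stat{Lemma 1}{Let $\sigma_1,\dots,\sigma_J$ be independent uniform signs, and let $\E_l$ denote conditional expectation given $\sigma_1,\dots,\sigma_l$. Let $M_0=1$ and $M_k=M_{k-1}+\sigma_k\Delta_k\ge0$, where $\Delta_k$ depends only on $\sigma_1,\dots,\sigma_{k-1}$. Suppose that, pointwise,
$$|\E_l\Delta_k|\le2M_{k-1}\qquad(0\le l<k\le J).\leqno(2)$$
Then $\sum_k\E\Delta_k\le7J^{2/3}$.}

\head{Proof} For $h\ge1$, let $\tau_h$ be the first $k$ with $M_k\ge4^h$, or $\infty$ if there is none. Since $M_k\le2M_{k-1}$, we have $M_{\tau_h}<2\cdot4^h$ when $\tau_h$ is finite. By the maximal inequality, the conditional probability at time $\tau_h$ that $\tau_{h+1}=\infty$ is then at least $1/2$. Hence, by (2),
\begin{align*}
\big|\E[\Delta_k;\tau_h<k]\big|&\le2\,\E\big[|\E_{\tau_h}\Delta_k|;\ \tau_h<k,\ \tau_{h+1}=\infty\big]\\
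&\le4\,\E[M_{k-1};\ \tau_h<\infty=\tau_{h+1}].
\end{align*}
The last events are disjoint as $h$ varies, so for each $k$ the sum over $h$ is at most $4$. With $H=\lceil J^{1/3}\rceil$, there is therefore an $h\le H$ such that
$$\sum_k\E[\Delta_k;\tau_h<k]\le4J/H\le4J^{2/3}.$$
The remaining part is $\sum_k\E[\Delta_k;\tau_h\ge k]=\E[FR]$, where $F=M_{\min(\tau_h,J)}$ and $R=\sigma_1+\dots+\sigma_J$. Here $\E F=1$ and $0\le F\le2\cdot4^H$. Jensen's inequality gives, for $t>0$,
$$e^{t\E[FR]}\le\E[Fe^{tR}]\le2\cdot4^He^{t^2J/2}.$$
Optimizing in $t$, we get $\E[FR]\le(2J\log(2\cdot4^H))^{1/2}\le3J^{2/3}$. \hfill$\square$

\stat{Lemma 2}{For every weight $P$, any $J$ of the numbers $\beta_k(P)$ have sum at most $12J^{2/3}$. In particular, the $j$th largest is at most $12j^{-1/3}$.}

\head{Proof} Split the indices $k$ into classes modulo $4$. Since $7\cdot4^{1/3}<12$, it suffices to show that $\sum_1^J|\widehat\nu(n_j)|\le7J^{2/3}$ whenever $n_1\ne0$, $|n_1|\ge8\deg P$ and $|n_{j+1}|\ge8|n_j|$.

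Choose $X_j=\re(\varepsilon_j\bar e_{n_j})$, with $|\varepsilon_j|=1$, so that $\int X_j\,d\nu=|\widehat\nu(n_j)|$. Put
$$P_k=P\prod_{j\le k}(1+\sigma_jX_j)\ge0,\qquad M_k=\int P_k\,d\mu.$$
In the notation of Lemma 1, $\E_l\Delta_k=\int P_lX_k\,d\mu$ for $l<k$. In particular $\E\Delta_k=|\widehat\nu(n_k)|$, and it remains to check (2).

The degree of $P_l$ is at most $d_l=\deg P+|n_1|+\dots+|n_l|$, and $d_l<|n_{l+1}|/7$. Fix $l<k$. On $\T$ put $d=d_l$. On $\D$ let $d$ be the least number of the form $2^t-1$ with $d\ge d_l$. In both cases $d\le2d_l$. Let $\Omega$ be the set of the $n_k\oplus m$ with $|m|\le d$, together with their negatives on $\T$. On $\D$ this is the dyadic interval of length $2^t$ containing $n_k$. In both cases $\Omega=\{a<|n|\le b\}$ for some integers $a,b$, and $a\ge d_{k-1}$ because $a+1\ge|n_k|-d>5d_{k-1}$.

The spectrum of $P_lX_k$ lies in $\Omega$. The frequencies $m$ of
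$$P_{k-1}-P_l=\sum_{l<j<k}\sigma_jX_jP_{j-1}$$
satisfy $6d_l<|m|<|n_k|/7$, so the spectrum of $(P_{k-1}-P_l)X_k$ misses $\Omega$. Therefore
$$\Big|\int P_lX_k\,d\mu\Big|=\Big|\int P_{k-1}X_k(S_b-S_a)\,dx\Big|\le\int P_{k-1}(S_b+S_a)\,dx=2M_{k-1}.$$
This is (2). \hfill$\square$

\medskip

Given a weight $P$ and a finite set $\Lambda$ of frequencies, let $g(\Lambda)$ be the least constant such that
$$\int\Big|\sum_{n\in\Lambda}b_ne_n\Big|^2d\nu\le g(\Lambda)\sum_{n\in\Lambda}|b_n|^2$$
for all complex $b_n$. Call $\Lambda$ \textit{separated} for $P$ if $|n\ominus n'|\ge8\deg P$ for all distinct $n,n'\in\Lambda$. Let $\Phi(N)$ be the supremum of $g(\Lambda)$ over all series with positive partial sums, all weights, and all separated sets with at most $N$ elements. Clearly $\Phi(N)\le N$. We shall use three properties.

\medskip

\textbf{P1.} \textit{We have $g(\Lambda\cup\Lambda')\le g(\Lambda)+g(\Lambda')$ and $g(\Lambda)\le\max_{n\in\Lambda}\sum_{n'\in\Lambda}|\widehat\nu(n\ominus n')|$.}

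\smallskip

The first inequality follows from the triangle and Cauchy--Schwarz inequalities. The second is Schur's test for the Gram matrix.

\medskip

\textbf{P2.} \textit{We have $\Phi(N)=o(N)$.}

\smallskip

Let $\Lambda$ be separated and let $\varepsilon>0$. By Lemma 2, at most $(12/\varepsilon)^3$ indices $k$ have $\beta_k(P)>\varepsilon$. Colour $n$ by the residues of $\lfloor n/2^k\rfloor$ modulo $3$ for these $k$. By (1), distinct points of $\Lambda$ with the same colour satisfy $|\widehat\nu(n\ominus n')|\le\varepsilon$. So P1 gives $\Phi(N)\le3^{(12/\varepsilon)^3}+\varepsilon N$.

\medskip

\textbf{P3.} \textit{Let $\Lambda_1,\dots,\Lambda_t$ be subsets of a separated set, each with at least two points, lying in distinct dyadic intervals of the same length $L$. Then}
$$g(\Lambda_1\cup\dots\cup\Lambda_t)\le153\,\Phi(t)\max_ig(\Lambda_i).$$

Since $\Lambda_1$ has two points, $8\deg P<L$. Let $n_i$ be the left end of the $i$th interval. By P1, it suffices to prove the bound with $9$ in place of $153=17\cdot9$ when the $n_i$ are congruent modulo $17L$.

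There are polynomials $\varphi,\psi$ of degree at most $2L$ with $|\varphi|\le\psi$, $\int\psi\le3$, and $\widehat\varphi=1$ on $[0,L)$. On $\D$ take $\varphi=\psi=\sum_{n<L}w_n$. On $\T$ take $\varphi=2K_{2L}-K_L$ and $\psi=2K_{2L}+K_L$, where $K_L$ is the Fej\'er kernel, $\widehat K_L(n)=(1-|n|/L)_+$.

Write $f=\sum b_ne_n=\sum_ie_{n_i}f_i$, where $f_i=\sum_{n\in\Lambda_i}b_ne_{n-n_i}$. Since $f_i=\varphi*f_i$, the Cauchy--Schwarz inequality gives
$$|f(x)|^2\le3\int\psi(x-y)\Big|\sum_if_i(y)e_{n_i}(x)\Big|^2dy.$$
For fixed $y$, the polynomial $\psi(x-y)P(x)$ is positive and has degree at most $17L/8$. Unless its $\mu$-integral vanishes, it is a multiple of a weight for which $\{n_i\}$ is separated. Hence
\begin{align*}
\int|f|^2d\nu&\le3\Phi(t)\iint\psi(x-y)\sum_i|f_i(y)|^2\,d\nu(x)\,dy\\
&=3\Phi(t)\int\psi(z)\sum_i\int|f_i(x-z)|^2\,d\nu(x)\,dz.
\end{align*}
Translation does not change the moduli of the coefficients, so the inner integral is at most $g(\Lambda_i)\sum_{\Lambda_i}|b_n|^2$. This proves P3.

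\head{Proof of Theorem I}

By P2, fix an integer $m\ge2$ such that $\Phi(s)\le s/612$ for $s\ge m$. Put
$$C_0=4m+17,\qquad\delta(s)=\min\big(1/612,\ C_0s^{-1/7}\big).$$
By dominated convergence, there is $\eta\in(0,1/7]$ such that
$$\sum_{s\ge m}s^2\big(306\,\delta(s)\big)^{1/\eta}\le1.\leqno(3)$$
We prove by induction on $N$ that
$$\Phi(N)\le2C_0N^{1-\eta}.\leqno(4)$$
The case $N=1$ is clear. Let $P$ be a weight, and let $\Lambda$ be a separated set with at most $N$ elements. Choose $k_0$ so that $|n\ominus n'|<2^{k_0+1}$ for all $n,n'\in\Lambda$. Give the indices $k=0,\dots,k_0$ distinct ranks $\rho(k)\in\{1,\dots,k_0+1\}$, in decreasing order of $\beta_k(P)$. By Lemma 2,
$$\beta_k(P)\le\min\big(1,\ 12\rho(k)^{-1/3}\big).$$

We remove points from $\Lambda$ in stages $k=0,1,\dots,k_0$. At stage $k$, whenever a dyadic interval of length $2^k$ contains at least $m+\rho(k)$ of the remaining points, we remove all of them and call them a \textit{packet of level $k$}. Let $R$ be the set left at the end.

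Let $\omega$ be a packet, or $R$ if it is nonempty, and let $s=|\omega|$. We claim that
$$g(\omega)\le C_0s^{6/7}.\leqno(5)$$
Fix $n\in\omega$, and suppose that $n\ominus n'\in B_j$ for some $n'\in\omega$. Then all of $\omega$ survived stage $j$, because differences within a packet of level $k$ are smaller than $2^k$. So every dyadic interval of length $2^j$ contains fewer than $m+\rho(j)$ points of $\omega$. By (1), at most $4(m+\rho(j))$ points $n'\in\omega$ have $n\ominus n'\in B_j$. We use this count when $\rho(j)\le T$, and the bound $\beta_j(P)\le12T^{-1/3}$ when $\rho(j)>T$. This gives
$$\sum_{n'\in\omega}|\widehat\nu(n\ominus n')|\le1+4T(m+T)+12T^{-1/3}s.$$
Taking $T=s^{3/7}$ and using P1, we obtain (5).

A packet has $s\ge m$ points, so (5) and the choice of $m$ give $g(\omega)\le s\delta(s)$. Let $t_{k,s}$ be the number of packets of level $k$ with exactly $s$ points. Then $\sum st_{k,s}\le N$, and in particular $t_{k,s}<N$. Moreover $t_{k,s}\ne0$ forces $\rho(k)\le s$, so for each $s$ at most $s$ levels occur. Now apply P1, P3, the induction hypothesis and H\"older's inequality, summing over the pairs $(k,s)$ that occur:
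\begin{align*}
g(\Lambda\setminus R)&\le153\sum_{k,s}\Phi(t_{k,s})\,s\delta(s)\\
&\le C_0\sum_{k,s}(st_{k,s})^{1-\eta}\,s^\eta\,306\,\delta(s)\\
&\le C_0N^{1-\eta}\Big(\sum_{s\ge m}s^2\big(306\,\delta(s)\big)^{1/\eta}\Big)^\eta.
\end{align*}
By (3) this is at most $C_0N^{1-\eta}$. Since $g(R)\le C_0N^{6/7}\le C_0N^{1-\eta}$, we have proved (4).

Finally, we may assume $c_0=1$ and take $P=1$, for which every set is separated. Given a set $\Lambda$ of $N$ frequencies, choose $|b_n|=1$ so that $\int\sum_\Lambda b_ne_n\,d\mu=\sum_\Lambda|c_n|$. By (4) and the Cauchy--Schwarz inequality,
$$\sum_{n\in\Lambda}|c_n|\le(2C_0)^{1/2}N^{1-\eta/2}.$$
Thus the $N$th largest of the $|c_n|$ is at most $(2C_0)^{1/2}N^{-\eta/2}$, and the theorem holds with any $p>2/\eta$. \hfill$\square$

\medskip

\textbf{Remark.} Inequality (2) is a weighted counterpart of the domination of block sums on which Kahane's proof rests, and the description of $\Omega$ on $\D$ is his lemma \cite{kah}. The last step of Lemma 1 is the standard entropy estimate associated with Chang's lemma \cite{cha}. Positivity enters through the uniformity of Lemma 2 in the weight, which is what allows the induction to pass from one scale to the next. By duality, (4) also shows that $\widehat{h\mu}\in\ell^p$ for every $h\in L^2(\mu)$ and every $p>2/\eta$.

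\medskip

All our examples come from one construction. It is a variant of the products of dilated polynomials in \cite{kat,kah}, in which part of the mass is set aside at each step. For a polynomial $F$, put
$$T_mF=\sum_{n\le m}\widehat F(n)e_n,\qquad F^\#=\sup_m|T_mF|.$$

Let $Z$ be a polynomial with positive partial sums and $\widehat Z(0)=1$, and put $a=\max_{n\ne0}|\widehat Z(n)|$. Let $Y$ be a polynomial with $0\le Y\le Z$, put $U=Z-Y$, and let $v\ge0$. Fix a power of two $q>2\max(\deg Y,\deg Z)$. Write $F_{[i]}$ for $F$ with its frequencies multiplied by $q^i$. This is a change of variable, so it preserves pointwise inequalities. Put
$$\Pi_0=1,\qquad\Pi_{i+1}=\Pi_iY_{[i]},\qquad V_i=v+\sum_{s<i}\Pi_sU_{[s]},$$
and consider the series
$$v+1+\sum_{i\ge0}\Pi_i\,(Z_{[i]}-1).\leqno(6)$$
Since $\deg\Pi_i<q^i/2$, its $i$th term has spectrum in $q^i/2<|n|<q^{i+1}/2$ and consists of the disjoint clusters $\widehat Z(n)e_{nq^i}\Pi_i$, $n\ne0$. Consequently, if $Z\ne1$,
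$$\sum|c_n|^p=\infty\quad\text{whenever}\quad\|\widehat Y\|_{\ell^p}\ge1.\leqno(7)$$

The part of (6) that precedes the $i$th term equals $V_i+\Pi_i$. So every partial sum has the form $V_i+\Pi_i(S_{n-1}Z)_{[i]}+E$ with $n\ge1$, where $E$ is $\widehat Z(n)e_{nq^i}T_m\Pi_i$ on $\D$, and twice the real part of this on $\T$. The partial sums of (6) are therefore positive provided that, for all $i$,
$$V_i\ge a\Pi_i^\#\ \text{ on }\D,\qquad V_i\ge2a\Pi_i^\#\ \text{ on }\T.\leqno(8)$$
In the same way, each $T_m\Pi_{i+1}$ has the form
$$\Pi_i(T_{n-1}Y)_{[i]}+\widehat Y(n)e_{nq^i}T_{m'}\Pi_i,\leqno(9)$$
and here $|\widehat Y(n)|\le\widehat Y(0)\le1$.

\stat{Lemma 3}{Suppose that $Z^\#\le A(1+Z)$, with $A\ge1$. If $v=4aA$ and $Y=Z/(1+v)$, then the series (6) has positive partial sums.}

\head{Proof} We have $U=vY$, so $V_i=v(\Pi_0+\dots+\Pi_i)$. Since $Y^\#\le A(1+Y)$, (9) gives $\Pi_{i+1}^\#\le\Pi_i^\#+A(\Pi_i+\Pi_{i+1})$. Hence $\Pi_i^\#\le2A(\Pi_0+\dots+\Pi_i)$, and (8) holds. \hfill$\square$

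\head{Proof of Theorem II}

\head{Part a)} This is Lemma 2 with $P=1/c_0$.

\head{Part b)} We use polynomials of Rudin--Shapiro type due to Fournier \cite{fou}. Let $u\ge2$ be an integer, $\varepsilon=1/u$ and $J=u^2$. Put $F_0=0$, $H_0=1$ and, for $1\le j\le J$,
$$F_j=F_{j-1}+\varepsilon e_{4^j}H_{j-1},\qquad H_j=H_{j-1}-\varepsilon\bar e_{4^j}F_{j-1}.$$
Then $|F_j|^2+|H_j|^2=(1+\varepsilon^2)^j<4$. The terms added at step $j$ have spectra in $\frac234^j<|n|<\frac434^j$. On $\T$, they lie on the positive side for $F_j$ and on the negative side for $H_j$. It follows that $\widehat F_J(0)=0$, $\widehat F_J(4^j)=\varepsilon$, and $|\widehat F_J|\le\varepsilon$.

Let $B$ be the maximum of all the $F_j^\#$ and $H_j^\#$. A sum $T_mF_j$ or $T_mH_j$ consists of a run of consecutive complete terms, whose sum has modulus at most $4$, and at most one incomplete term, of modulus at most $\varepsilon B$. Thus $B\le4+\varepsilon B$, and $B\le8$.

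The polynomial $Z=1+\frac1{10}\re F_J$ therefore has positive partial sums, with $Z^\#\le2$ and $a\le\varepsilon/10$. Apply Lemma 3 with $A=2$, so that $v\le\varepsilon$. The frequencies $4^jq^i$ with $1\le j\le u^2$ and $0\le i<u$ are $u^3$ distinct powers of two. At each of them the coefficient of (6) is
$$\widehat Z(4^j)(1+v)^{-i}\ge\frac1{20eu}\ge\frac1{55u}.$$
Keep only the terms $i<u$ of (6), divide by $1+v$, and average with the constant $1$. We obtain a polynomial $R_u$ with mean $1$ and partial sums at least $1/2$. Its nonconstant coefficients have modulus at most $1/u$, and $u^3$ of them, placed at powers of two, are at least $1/(220u)$.

We join these polynomials as in \cite{kat,kah}. Let $Q$ have mean $1$ and strictly positive partial sums. Multiply it by $R_u$, with the frequencies of $R_u$ dilated by a power of two greater than $2\deg Q$. The product extends $Q$ and contains the coefficients of $R_u$ at the dilated frequencies. Its new partial sums are at least $\frac12\min Q-\frac2u\|Q^\#\|_\infty$, which is strictly positive for large $u$. Starting from $Q=1$ and repeating with $u\to\infty$, we get a series with positive partial sums and with $\beta^*_{u^3}\ge1/(220u)$ for infinitely many $u$.

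For this series $\sum\beta_k^3=\infty$, since convergence would force $j(\beta_j^*)^3\to0$. \hfill$\square$

\head{Proof of Theorem III}

\head{Part a)} Let $I_k=\{r_1=\dots=r_k=1\}$ and $D_m=\sum_{n<m}w_n$. Recall that $D_{2^k}=2^k\one_{I_k}$, and that $|D_m|\le2^k$ on $I_k\setminus I_{k+1}$ for every $m$. Put $\lambda=14/9$ and
$$\zeta=1+\frac59\sum_{k<d}\Big(\frac79\Big)^kr_{k+1}D_{2^k}.$$
On $I_k\setminus I_{k+1}$, with $k<d$, the partial sums of $\zeta$ rise from $1$ to $\lambda^k$, fall to $\frac49\lambda^k$, and afterwards stay within $\frac{35}{81}\lambda^k$ of that value. So they are positive there, with $\zeta=\frac49\lambda^k$ and $\zeta^\#=\lambda^k$. On $I_d$ they rise from $1$ to $\lambda^d$.

Define $\gamma=\frac59(\lambda^k-1)$ on $I_k\setminus I_{k+1}$ for $k<d$, and $\gamma=\lambda^d$ on $I_d$. Then
$$\gamma\ge0,\qquad\gamma\ge\tfrac34(\zeta-1),\qquad\gamma\ge\tfrac59(\zeta^\#-1).\leqno(10)$$
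As $d\to\infty$, we have $3\int\gamma\to25/12$ and $\sum_{n\ge1}\widehat\zeta(n)^3\to125/43$. Fix $d$ so that
$$\sum_{n\ge1}\widehat\zeta(n)^3>3\int\gamma.\leqno(11)$$

Let $h=2^{-j}$ be small, let $I=I_j$, and let a prime denote the substitution $r_i\mapsto r_{i+j}$. In the construction (6), take
$$Z=1+\one_I(\zeta'-1),\qquad U=h\one_I\gamma',\qquad Y=Z-U,\qquad v=\tfrac34h.$$
Then $a=\frac59h$. Since $\zeta>0$, we have $0\le Y\le Z$ for small $h$. The partial sums of $Z$ have the form
$$1+\one_I\big((S_{n-1}\zeta)'-1\big)+h\widehat\zeta(n)w_n'D_m\qquad(n\ge1,\ 0\le m\le2^j).$$
On $I$ they are convex combinations of partial sums of $\zeta'$. Off $I$ they lie within $5/18$ of $1$, because $|hD_m|\le1/2$ there. In particular they are positive.

The sum of the moduli of the coefficients of $U$ is $O(h)$. So $Y^\#\le Z^\#+O(h)$, and $b=\max_{n\ne0}|\widehat Y(n)|=O(h)$. For small $h$ it follows that
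$$vY\le v+U,\qquad aY^\#\le(1-b)v+U.\leqno(12)$$
Indeed, off $I$ we use $Y=1$ and $\frac59\cdot\frac{23}{18}<\frac34$, and on $I$ we use (10) and $\frac59<\frac34$.

We show by induction that $V_i\ge v\Pi_i$ and $V_i\ge a\Pi_i^\#$. Both hold for $i=0$. By (12),
$$V_{i+1}\ge\Pi_i(v+U_{[i]})\ge v\Pi_{i+1}.$$
If $n=0$ in (9), the first term there vanishes, and $a$ times the modulus of (9) is at most $V_i\le V_{i+1}$. If $n\ge1$, then by (12) it is at most
$$a\Pi_i(Y^\#)_{[i]}+bV_i\le(1-b)v\Pi_i+\Pi_iU_{[i]}+bV_i\le V_{i+1}.$$
So (8) holds, and the series (6) has positive partial sums.

Finally, $\widehat Y(0)=1-h^2\int\gamma$. For each $n\ge1$, the value $h(\widehat\zeta(n)-h\widehat\gamma(n))$ is taken by $\widehat Y$ at the $1/h$ frequencies $n2^j+m$, $0\le m<2^j$. Hence
$$\|\widehat Y\|_{\ell^3}^3\ge1+h^2\Big(\sum_{n\ge1}\widehat\zeta(n)^3-3\int\gamma\Big)+O(h^3).$$
By (11) this exceeds $1$ for small $h$. Since $Y$ is a polynomial, $\|\widehat Y\|_{\ell^p}>1$ for some $p>3$, and (7) applies.

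\head{Part b)} We use two classical facts about $\sum_{n\ge1}n^{-\alpha}\cos nx$ \cite[V.2]{zyg}. Its partial sums are uniformly bounded below. It is also the Fourier series of a function that is continuous away from $0$ and asymptotic to a positive multiple of $|x|^{\alpha-1}$ at $0$.

Choose $t\in(0,1]$ so that $f=1+t\sum n^{-\alpha}\cos nx$ has positive partial sums. Then $1+f\ge c|x|^{\alpha-1}$ on $[-\pi,\pi]$ for some $c>0$. The Fej\'er mean $Z=K_N*f$ has positive partial sums, and $a\le1/2$. The mass of $K_N$ on $[-1/N,1/N]$ is bounded below, so
$$1+Z(x)\ge c'(|x|+1/N)^{\alpha-1}\qquad(|x|\le\pi).$$
The coefficients $\widehat Z(n)$ decrease with $|n|$, are at most $|n|^{-\alpha}$, and vanish for $|n|\ge N$. Estimating directly for $|n|\le1/|x|$, and by Abel summation beyond, we get
$$Z^\#(x)\le C'(|x|+1/N)^{\alpha-1}\qquad(|x|\le\pi).$$
The constants $c'>0$ and $C'$ do not depend on $N$, so Lemma 3 applies with an $A$ independent of $N$. It gives a series with positive partial sums for which
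$$\|\widehat Y\|_{\ell^{1/\alpha}}\ge\frac{\|\widehat Z\|_{\ell^{1/\alpha}}}{1+2A}.$$
The right side tends to infinity with $N$, since the harmonic series diverges. Fix $N$ so that it exceeds $1$. Then $\|\widehat Y\|_{\ell^p}>1$ for some $p>1/\alpha$, and (7) applies. \hfill$\square$

\medskip

\textbf{Remark.} Let $p_G$ be the infimum of the exponents for which Theorem I holds on $G$. We have proved that
$$3<p_\D<\infty,\qquad1/\alpha<p_\T<\infty,$$
but we have not determined these two numbers. The proof of Theorem I is effective, although the exponent it gives is very large. In particular, it does not decide whether $p=4$ is admissible, that is, whether positivity of the partial sums always implies $\mu*\mu\in L^2$.

\end{document}
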